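# Parity-odd Higgs instability in gapless color superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we show that the electric and color Coulomb energies cannot remove the Higgs instability of the gCFL phase. The gaps of the left- and right-handed quarks can be modulated in opposite directions without inducing any gauge charge. An explicit bound shows that this parity-odd Higgs field is unstable in a band of momenta throughout the weakly coupled gCFL phase, for arbitrary gauge couplings. The same field destabilizes the g2SC phase at the low momenta where the Coulomb energy cures the ordinary Higgs field. We also prove that, near the onset of gCFL, the three parity-even Higgs fields are stabilized at all momenta. The instability is therefore invisible there within the usual pairing ansatz.

Charge neutrality and the strange quark mass pull apart the Fermi surfaces of the quarks that pair in dense matter. When the mismatch exceeds the gap, the homogeneous solutions are the gapless two-flavor (g2SC) phase [1] and the gapless color-flavor-locked (gCFL) phase [2]. Neutrality protects both against the Sarma instability [3] under a uniform change of their gaps. Both have a chromomagnetic instability [4], which concerns the phases of the order parameter and can be resolved by a Goldstone current [5].

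The magnitude of the order parameter poses a separate problem, identified by Iida and Fukushima [6] and by Giannakis, Hou, Huang and Ren [7,8]. Global neutrality does not restrict a modulation of the gap with momentum $k\neq0$, so the Sarma instability returns as a Higgs instability unless the Coulomb energy of the induced charge suppresses it. Ref. [7] found that in g2SC the electric Coulomb energy succeeds at low $k$ and, numerically, that it fails at intermediate $k$. Refs. [7,8] left open whether the electric and color Coulomb energies together remove the instability of gCFL. We know of no later answer.

We answer this question in the mean-field model of Ref. [2] at zero temperature. For the three gap magnitudes considered in Ref. [8], the Coulomb energies do succeed near the onset of gCFL. But each magnitude has a parity-odd partner, the difference between the left- and right-handed gaps, on which no Coulomb force acts. One of these partners is unstable in the whole phase. Pseudoscalar diquark fields have been used before to describe meson condensation [9], which rotates the two chiral condensates relative to each other. The field studied here changes their relative size. Its instability is driven by the large density of states of the nearly quadratic gapless mode, which was used in Ref. [10] to enhance secondary pairing.

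We begin with a general argument. Quarks pair with quarks of the same chirality, so each gap parameter has two copies,
$$
\Delta_{iL,R}(\vec r)=\Delta_i+H_i(\vec r)\pm P_i(\vec r),
\tag{1}
$$
with $H_i$ and $P_i$ real. Let $A$ denote the fluctuations of the electric and color potentials, and let all fields depend only on $\vec k\cdot\vec r$. A reflection in a plane containing $\vec k$ leaves such functions unchanged and interchanges the chiralities. The two chiralities therefore contribute through the same functional $\Omega_q$:
$$
\Omega=\tfrac12\Omega_q[\Delta_L,A]+\tfrac12\Omega_q[\Delta_R,A]+\Omega_A[A]
+\sum_i\Big\langle\frac{(\Delta_i+H_i)^2}{G}+\frac{P_i^2}{G_P}\Big\rangle .
\tag{2}
$$
Here $\langle\cdots\rangle$ is a spatial average, and $\Omega_A$ contains the electrons and the field energy.

For three flavors, chiral symmetry forbids a bilinear term connecting the left- and right-handed diquarks, so $G_P=G$. The gluon-exchange vertex of Ref. [2] gives $G_P=G$ for two flavors as well. The field $P$ is thus already present in that model, although it has no expectation value. We allow any $G_P>0$.

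Since (2) is even in $P$, the field $P$ mixes with neither $H$ nor $A$. The same argument applies to a longitudinal vector potential, and rotations about $\vec k$ forbid mixing with a transverse one. Normalizing each mode by its mean square, we have at second order
$$
2\,\delta\Omega=F(H,A)+P^T\Pi^-P,\qquad
F=H^T\Pi H-2A^T\kappa H-A^T(k^2+m_D^2)A .
\tag{3}
$$
Here $\Pi(k)$ is the Higgs self-energy at fixed chemical potentials, $\kappa(k)H$ is the induced charge, and $m_D^2(k)$ is the Debye matrix. Gauss's law selects the maximum of $F$ over $A$. The kernels of the even and odd fields are then
$$
\tilde\Pi=\Pi+\kappa^T(k^2+m_D^2)^{-1}\kappa,\qquad
\Pi^-=\Pi+\frac{2}{G_P}-\frac2G .
\tag{4}
$$
The first is the Coulomb-improved kernel of Ref. [7]. The second has no Coulomb term, because the charges induced in the two chiralities cancel. The remaining charge is of order $P^2$ and costs an energy of order $P^4$. Conserved axial charges constrain only the mode $k=0$, since no long-range field couples to them.

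For g2SC, Eq. (4) and the weak-coupling value of $\Pi(0)$ given in Ref. [7] yield
$$
\Pi^-(k\to0)=\frac{4\bar\mu^2}{\pi^2}\Big[1-\frac{\delta\mu}{\sqrt{\delta\mu^2-\Delta^2}}\Big]+\frac2{G_P}-\frac2G ,
\tag{5}
$$
where $\bar\mu\pm\delta\mu$ are the chemical potentials of the paired quarks. For $G_P=G$ this is negative for every $\Delta<\delta\mu$, however strong the Coulomb force. For any other $G_P>0$ it is negative near the gapless onset.

We now turn to gCFL. As in Ref. [2], we neglect antiquarks and meson condensates, and the strange quark mass enters as a shift $-m=-M_s^2/2\mu$ of the strange chemical potential. The homogeneous potential is
$$
\Omega=-\frac1{2\pi^2}\int_0^\Lambda p^2dp\sum_{j=1}^9|\epsilon_j(p)|+\frac1G\sum_i\Delta_i^2-\frac{\mu_e^4}{12\pi^2},
\tag{6}
$$
with $\Lambda$ well above the Fermi momenta. The quarks $(ru,gd,bs)$ form a block whose gap matrix has zero diagonal and entries $M_{jk}=\Delta_i$ for distinct $i,j,k$. The other six form the pairs $(bd,gs)$, $(bu,rs)$ and $(rd,gu)$, labeled $i=1,2,3$. For each chirality their Hamiltonians are
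$$
h_i=\xi\tau_3+\Delta_i\tau_1-\delta_i,\qquad \xi=p-\bar\mu_i ,
\tag{7}
$$
where $\bar\mu_i\pm\delta_i$ are the two chemical potentials and the $\tau$'s act on Nambu-Gorkov indices.

If $\delta_i>\Delta_i$, the band $E=\sqrt{\xi^2+\Delta_i^2}-\delta_i$ is filled in the shell $|\xi|<s_i\equiv\sqrt{\delta_i^2-\Delta_i^2}$. The gCFL phase is the neutral solution with all $\Delta_i>0$ in which pairs 1 and 2 are gapless and pair 3 is gapped. Neutrality under the unbroken charge $\tilde Q$ equates the density in the second shell to that of the electrons [2]:
$$
6\bar\mu_2^2s_2+2s_2^3=\mu_e^3 .
\tag{8}
$$

We can bound $\Pi^-_{ii}$ for a gapless pair without solving the gap equations. We drop the index $i$ for the moment. Every transition lowers the ground state energy in second-order perturbation theory, so keeping only the transitions within the band $E$ gives
$$
\Pi^-_{ii}(k)\le\frac2{G_P}-\chi(k),\qquad
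\chi=2\int\!\frac{d^3p}{(2\pi)^3}\,
\frac{\Theta\,\cos^2\frac\gamma2\,\cos^2\frac{\alpha+\alpha'}2}{|E|+|E'|}.
\tag{9}
$$
Primes refer to $\vec p\,'=\vec p+\vec k$. The factor $\Theta$ is one if exactly one of the two momenta lies in the shell, and zero otherwise. The first cosine is the helicity overlap, with $\gamma$ the angle between the momenta. The second is the matrix element of $\tau_1$, with $\tan\alpha=\xi/\Delta$.

Set $q=\xi'-\xi\in[-k,k]$, so that $d^3p=(2\pi/k)\,pp'\,d\xi\,dq$. Let $z=k+5s$ and assume $z\le\min(\Delta,\bar\mu/10)$. Where $\Theta=1$ we have $|\xi|+|\xi'|\le2s+k$, and hence
$$
pp'\cos^2\frac\gamma2=\frac{(p+p')^2-k^2}{4}\ge(\bar\mu-z)^2,\qquad
\cos^2\frac{\alpha+\alpha'}2\ge1-\frac{z^2}{4\Delta^2}.
\tag{10}
$$
Also $|E|\le|\xi^2-s^2|/2\Delta$, so that $|E|+|E'|\le|\xi'^2-\xi^2|/2\Delta$. The remaining integral is elementary:
$$
\ell(q)\equiv\int d\xi\,\frac{2\Theta}{|\xi'^2-\xi^2|}=\frac2q\ln\Big|\frac{q+2s}{q-2s}\Big| .
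\tag{11}
$$
Its average over $|q|\le k$ is
$$
\bar\ell(k)=\frac2k\,T\Big(\frac k{2s}\Big),\qquad
T(x)=\int_0^x\frac{du}{u}\ln\Big|\frac{1+u}{1-u}\Big| .
$$
One has $T(x)+T(1/x)=\pi^2/2$, and convexity gives $2x\le T(x)\le\pi^2x/4$ on $[0,1]$. Thus $\bar\ell\ge2/s$ for $k\le2s$, and $\bar\ell\ge\pi^2(k-s)/k^2$ for $k\ge2s$. In both ranges
$$
\frac{\pi^2}{k+5s}\le\bar\ell(k)\le\frac{\pi^2}{k}.
\tag{12}
$$
Combining (9)–(12), we obtain
$$
\chi\ge(\bar\mu-z)^2\Big(1-\frac{z^2}{4\Delta^2}\Big)\frac\Delta z\ \ge\ 0.6\,\frac{\bar\mu^2\Delta}{z}.
$$
This proves our main inequality. *For any gapless pair $i$ and any gauge couplings,*
$$
\Pi^-_{ii}(k)<0\quad\text{for}\quad
0<k<k_i\equiv\min\Big(\Delta_i,\ \frac{\bar\mu_i}{10},\ 0.3\,G_P\bar\mu_i^2\Delta_i\Big)-5s_i .
\tag{13}
$$
No expansion in gradients or in $\Delta/\mu$ has been made.

It remains to show that this band is not empty. Let $\Delta_0$ be the CFL gap at $M_s=0$. Weak coupling means $\Delta_0/\mu\to0$ at fixed $\Lambda/\mu$ and $G_P/G$, with $m$, the gaps, and the electric and color chemical potentials at most of order $\Delta_0$. Eq. (8) then gives $s_2=O(\Delta_0^3/\mu^2)$, and we need a lower bound on $\Delta_2$.

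The energy of the $(ru,gd,bs)$ block is concave in $\Delta_2$, because its Hamiltonian is linear in $\Delta_2$. It is also even, because multiplying the three quark fields by $(i,-i,i)$ reverses $\Delta_2$ alone. Its derivative is therefore nonpositive, and the gap equation for $\Delta_2$ implies
$$
\frac2G\ge\frac1{\pi^2}\int_{|\xi|>s_2}\frac{p^2dp}{\sqrt{\xi^2+\Delta_2^2}}
=\frac{2\bar\mu_2^2}{\pi^2}\Big[\ln\frac{\mu}{\delta_2+s_2}+O(1)\Big].
\tag{14}
$$
The coupling is fixed by the CFL gap equation,
$$
\frac1G=\frac1{3\pi^2}\int_0^\Lambda\! p^2dp\,\Big[\frac{2}{\sqrt{\xi^2+\Delta_0^2}}+\frac1{\sqrt{\xi^2+4\Delta_0^2}}\Big]
=\frac{2\mu^2}{\pi^2}\Big[\ln\frac\mu{\Delta_0}+O(1)\Big].
\tag{15}
$$
It follows that $\Delta_2+2s_2\ge\delta_2+s_2\ge{\rm const}\times\Delta_0^2/\mu$. Hence $s_2/\Delta_2=O(\Delta_0/\mu)$, whereas $G_P\mu^2$ decreases only logarithmically. *Therefore $k_2>0$, and every gCFL solution has a Higgs instability at weak coupling.* The unstable band reaches at least to momenta of order $\Delta_2/\ln(\mu/\Delta_0)$.

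The condition is also mild at realistic coupling. For the parameters of Ref. [2], $\mu=500$ MeV, $\Lambda=800$ MeV and $\Delta_0=25$ MeV, Eq. (15) gives $G\mu^2\simeq1.57$. With $G_P=G$, Eqs. (8) and (13) then give $k_2>0$ for any solution with $\bar\mu_2\ge420$ MeV, $\mu_e\le50$ MeV and $\Delta_2\ge2$ MeV. Near the onset of gCFL, $s_1$ tends to zero, so $k_1>0$ as well.

We now show that the odd field is essential, by solving the parity-even problem near the onset. We work to leading order in $\Delta_0/\mu$ and $k/\mu$, as in Ref. [7], and write $N=\mu^2/\pi^2$. Let $y_1,y_2,y_3$ be the chemical potentials of $ru,gd,bs$ measured from their mean. Then $\bar\mu_i$ lies at $-y_i/2$ from that mean, and
$$
\delta_1=m+\frac{y_3-y_2}2,\qquad \delta_2=m-\mu_e+\frac{y_3-y_1}2,\qquad \delta_3=\delta_1-\delta_2 .
\tag{16}
$$
The onset is at $\Delta_i=m=\Delta_0$ and $y_i=\mu_e=0$, and the transition there is continuous [2].

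*Suppose that $e^2N\ge3\Delta_0^2$ and $g^2N\ge30\Delta_0^2$. Then there is an $\eta>0$ such that, whenever $\Delta_i$, $y_i$, $\mu_e$ and $m$ lie within $\eta\Delta_0$ of their onset values,*
$$
H^T\tilde\Pi(k)H\ge0.1\,N|H|^2\qquad\text{for all }k>0 .
\tag{17}
$$
Here $|H|^2=\sum_iH_i^2$. The parameters above satisfy both conditions if $e^2=4\pi/137$ and $g\ge1$.

To prove (17), we measure energies in units of $\Delta_0$ and kernels in units of $N$. Since $H^T\tilde\Pi H$ is the maximum of $F$ over $A$, any trial potential gives a lower bound. We take
$$
\delta y=(0,-\phi_1,\phi_1),\qquad \delta\mu_e=\psi\equiv\tfrac12\phi_1-\phi_2,\qquad |\phi_i|\le|H_i| .
\tag{18}
$$
This shifts the three mismatches by $\phi_1$, $\phi_2$ and $\phi_1-\phi_2$. The required color potential is $gA^aT^a={\rm diag}(\delta y)+\psi\,{\rm diag}(2,-1,-1)/3$, so the field energy contributes
$$
F_{\rm field}=-\frac{k^2}{N}\Big[\frac{4\phi_1^2+\frac43\psi^2}{g^2}+\frac{\psi^2}{e^2}\Big].
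\tag{19}
$$
The electron contribution is suppressed by $\mu_e^2/\mu^2$. The quark contribution is an average over $q\in[-k,k]$. We split it into a regular part, computed as if the shells were empty, and a shell part.

Consider first the regular part at the onset. The gap matrix has an octet of eigenvalue $-1$ and a singlet of eigenvalue $2$. The singlet is the vector $(1,1,1)/\sqrt3$ of the $(ru,gd,bs)$ block, and each pair counts as two octet states. The background mismatches drop out, because the perturbation does not connect different blocks.

For a transition between eigenvalues $a$ and $b$, let $\epsilon=\sqrt{\xi^2+a^2}$ and $\epsilon'=\sqrt{\xi'^2+b^2}$. A variation of the gap, of the mean chemical potential, or of the mismatch has vertex $\tau_1$, $\tau_3$ or $1$. Per unit squared color-flavor matrix element it contributes $K_n=-\frac12\int d\xi\,f_n/(\epsilon+\epsilon')$, where
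$$
f_{1,3}=1\pm\frac{\xi\xi'-ab}{\epsilon\epsilon'},\qquad f_0=1-\frac{\xi\xi'+ab}{\epsilon\epsilon'} .
$$
The $\tau_1\tau_3$ cross term is odd under $(\xi,q)\to(-\xi,-q)$ and averages to zero. The cross terms involving the mismatch cancel between the two directions of the transition.

We change variables to $S=(\epsilon+\epsilon')^2-q^2\ge(|a|+|b|)^2$. With $r^2=[S-(a+b)^2]/[S-(a-b)^2]$, this gives
$$
\begin{aligned}
K_1&=-L+\frac{a\ln|a|-b\ln|b|}{a-b}+\frac{q^2}2\int\frac{r\,dS}{S(S+q^2)},\\
K_3&=-1+\frac{(a-b)^2}2\int\frac{r\,dS}{S(S+q^2)},\\
K_0&=-1+\frac{(a+b)^2}2\int\frac{dS}{rS(S+q^2)} .
\end{aligned}
\tag{20}
$$
The case $a=b$ is understood as a limit. The cutoff logarithm $L$ is eliminated by the gap equation, $2/(GN)=4L-\frac43\ln2$.

Eq. (20) shows that $K_1(q)\ge K_1(0)$. For octet-octet transitions, $K_3=-1$ and $K_0\ge-q^2/6$. For singlet-octet transitions $S\ge9$, so $K_3+1\ge(\frac12+\frac23\ln2)(1-q^2/9)$. Projecting on the singlet gives the summed squared matrix elements:

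| variation | octet-octet | singlet-octet | singlet-singlet |
|---|---|---|---|
| traceless $H$, per $\sum H_i^2$ | 10/3 | 2/3 | 0 |
| $H_1=H_2=H_3$, per $\sum H_i^2$ | 8/3 | 0 | 4/3 |
| mean potentials, per $\sum\delta y_i^2$ | 5/6 | 2/3 | 0 |
| each mismatch, per squared shift | 2 | 0 | 0 |

The first two rows do not interfere, by permutation symmetry. Including the term $2/(GN)$, they give stiffnesses of at least $\lambda=\frac{10}3-\frac89\ln2=2.717\ldots$ and $4$, respectively. Since $q^2$ averages to $k^2/3$, we find
$$
F_{\rm reg}\ge\lambda|H|^2-2(c+0.024k^2)\phi_1^2-\frac{k^2}9\big[\phi_1^2+\phi_2^2+(\phi_1-\phi_2)^2\big].
\tag{21}
$$
Here $c=(21-8\ln2)/18$, in agreement with the known coefficient of the CFL Debye mass [11].

Away from the onset, $F_{\rm reg}$ changes by $O(\eta)|H|^2$ uniformly in $k$. Indeed, its derivative with respect to a background parameter is a loop of three gapped propagators. Each is bounded by a constant times $(1+\omega^2+\xi^2)^{-1/2}$ at its own momentum, so Hölder's inequality bounds the loop independently of $q$.

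Now consider the shell of a gapless pair $i=1$ or $2$. Pair 3 has no shell near the onset. Filling the shell forbids some interband transitions, which can only raise $F$. It also opens the intraband transitions, which lower $F$ by the $q$ average of $\int d\xi\,\Theta v^2/(|E|+|E'|)$, where
$$
v=H_i\cos\frac{\alpha+\alpha'}2-\phi_i\cos\frac{\alpha-\alpha'}2+\frac{\delta y_i}2\sin\frac{\alpha+\alpha'}2 .
$$
Where $\Theta=1$, we have $v=H_i-\phi_i+w$ with $|w|\le{\rm const}\times\min(1,s_i+|q|)\,|H|$, and
$$
\frac1{|E|+|E'|}\le\big[1+O(\eta)+O(q^2)\big]\frac{2}{|\xi'^2-\xi^2|}.
$$
We use $v^2\le(1+s_i^{1/2})(H_i-\phi_i)^2+(1+s_i^{-1/2})w^2$. The leading term is $[1+o(1)]\,\bar\ell(k)(H_i-\phi_i)^2$, where $o(1)$ vanishes with $\eta$ uniformly in $k$. The other terms are at most a constant times $s_i^{-1/2}|H|^2$ times the average of $(s_i^2+q^2)\ell(q)$.

By (11), this last function is $s_i$ times a function of $q/s_i$ that is bounded apart from an integrable logarithm at $|q|=2s_i$. Its average is thus $O(s_i)$ for every $k$. Since $s_i=O(\eta^{1/2})$, the upper bound in (12) gives
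$$
F_{\rm shell}\ge-[1+o(1)]\frac{\pi^2}k\sum_{i=1,2}(H_i-\phi_i)^2-o(1)|H|^2 .
\tag{22}
$$
This also holds if either pair is gapped.

We add (19), (21) and (22), using $(\phi_1-\phi_2)^2\le2\phi_1^2+2\phi_2^2$ and $\psi^2\le\frac12\phi_1^2+2\phi_2^2$. The result is
$$
F\ge[\lambda-o(1)]|H|^2-[1+o(1)]\sum_{i=1,2}\Big[B_i\phi_i^2+\frac{\pi^2}k(H_i-\phi_i)^2\Big],
\tag{23}
$$
with $B_1=1.72+0.71k^2$ and $B_2=1.09k^2$.

The choice $\phi_i=H_i/(1+B_ik/\pi^2)$ reduces the last bracket to $B_iH_i^2/(1+B_ik/\pi^2)$. This is at most $2.6H_i^2$ provided that $B_i(1-x)\le2.6$, where $x=2.6k/\pi^2$. The condition is trivial for $x\ge1$. For $x<1$ we use $k^2\le14.41x^2$, $x(1-x)\le\frac14$ and $x^2(1-x)\le\frac4{27}$ to obtain
$$
B_1(1-x)\le1.72(1-x)+2.56x,\qquad B_2(1-x)\le2.33 .
$$
Therefore $F\ge[2.717-2.6-o(1)]|H|^2$, which proves (17).

In summary, the Coulomb energies do not eliminate the Higgs instability of the gCFL phase. Near the onset they stabilize the three parity-even gap magnitudes at all momenta. They have no effect on the parity-odd magnitudes, and neutrality itself keeps the $bu$–$rs$ shell so thin that one of these is unstable throughout the phase. This mode needs no phase gradient or current, so it is distinct from the chromomagnetic instability.

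Our results concern linear stability in the diquark mean-field theory, and they do not identify the state that replaces gCFL. We have not computed the width $\eta$ in (17). A state with no electrons, in which only the $bd$–$gs$ pair is gapless, is not gCFL in the sense of Ref. [2], and (13) proves its instability only while $s_1$ is small. The current-carrying state of Ref. [5] was constructed with equal left- and right-handed gaps, and it should be tested against the parity-odd field as well.

**References**

[1] I. Shovkovy and M. Huang, Phys. Lett. B **564**, 205 (2003).

[2] M. Alford, C. Kouvaris and K. Rajagopal, Phys. Rev. Lett. **92**, 222001 (2004); Phys. Rev. D **71**, 054009 (2005).

[3] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963).

[4] M. Huang and I. A. Shovkovy, Phys. Rev. D **70**, 051501 (2004); R. Casalbuoni, R. Gatto, M. Mannarelli, G. Nardulli and M. Ruggieri, Phys. Lett. B **605**, 362 (2005); K. Fukushima, Phys. Rev. D **72**, 074002 (2005).

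[5] A. Gerhold and T. Schäfer, hep-ph/0603257.

[6] K. Iida and K. Fukushima, hep-ph/0603179.

[7] I. Giannakis, D. Hou, M. Huang and H.-c. Ren, hep-ph/0606178.

[8] I. Giannakis, D. Hou, M. Huang and H.-c. Ren, hep-ph/0609098.

[9] H. Basler and M. Buballa, arXiv:0912.3411.

[10] D. K. Hong, hep-ph/0506097; M. Alford and Q.-h. Wang, hep-ph/0507269.

[11] D. T. Son and M. A. Stephanov, Phys. Rev. D **61**, 074012 (2000).
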